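# Discrete self-similar Markov chains: complete classification and a sharp spectral theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miclo, Patie and Sarkar constructed a family of Markov chains on $\mathbb Z_+$ that are self-similar under binomial thinning. For the associated ergodic chains they proved an eigenfunction expansion, assuming that a diffusion coefficient $\sigma^2$ is positive and that $t>\frac12\log(1+\sigma^{-2})$. We classify all discrete self-similar chains and obtain a strictly larger class. For every associated ergodic chain we prove the expansion, in trace norm, for all $t>0$. We also give matching upper and lower bounds for the logarithms of the norms of the spectral projections, and decide exactly when the expansion holds at $t=0$.

## 1. Introduction

A *chain* is a semigroup $(Q_t)$ of stochastic matrices on $\mathbb Z_+$ with $Q_t(n,n)\to1$ as $t\downarrow0$. It is *discrete self-similar* if, for $t\ge0$ and $0\le\alpha\le1$,
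$$Q_tD_\alpha=D_\alpha Q_{\alpha t},\qquad\text{where}\quad D_\alpha f(n)=\sum_{l=0}^n\binom nl\alpha^l(1-\alpha)^{n-l}f(l).$$
If $G$ is its generator, the associated *Laguerre chain* $(K_t)$ has generator
$$Lf(n)=Gf(n)+n\,(f(n-1)-f(n)).$$
We write $\Delta f(n)=f(n+1)-f(n)$, $p_k(n)=\binom nk$ and $0^0=1$.

### 1.1. Known results

Miclo and Patie [7] found the linear birth–death examples. Miclo, Patie and Sarkar [8, Theorem 2.2] attached a discrete self-similar chain to every Bernstein function
$$\phi(u)=m+\sigma^2u+\int_0^\infty(1-e^{-uy})\,\Pi(y,\infty)\,dy,\qquad m\ge0,\quad \int (y\wedge y^2)\,\Pi(dy)<\infty .$$
They also proved the following.

* Every discrete self-similar chain is upward skip-free (Theorem 2.5).
* Their Laguerre chains have explicit biorthogonal eigenfunctions and co-eigenfunctions. If $\sigma^2>0$ and $t>\frac12\log(1+\sigma^{-2})$, then $K_t$ is compact and equals its eigenfunction expansion (Theorem 2.10).
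* If $\sigma^2>0$ and $\int y\,\Pi(dy)<\infty$, hypercontractivity holds after an unbounded random delay (Theorem 2.14). Under a further condition, which requires $m>0$ and an exponential tail for $\Pi$, they obtain $\ell^2$ convergence at rate $e^{-t}$ and $\Phi$-entropy decay after a random delay (Theorem 2.12).

To my knowledge these are the best results available for the non-reversible chains. Their proofs transfer estimates from the continuous theory of Patie and Savov [10]. Later work on such transfers [5] treats multivariate Laguerre and Meixner processes. Similarity to reversible chains is studied in [2], and growth of spectral projections of differential operators in [3, 9].

### 1.2. New results

Let $b\ge0$ and let $\rho$ be a finite positive measure on $[0,1]$. Put
$$s=\tfrac12\rho(\{1\}),\qquad \mu(dx)=\frac{\rho(dx)}{(1-x)^2}\ \text{ on }[0,1),\qquad \beta(u)=b+su+\int_0^1(1-y^u)\,\mu([0,y])\,dy .$$
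Let $G$ have zero row sums, $G(n,l)=0$ for $l>n+1$, and
$$G(n,n+1)=\beta(n),\qquad G(n,l)=\frac1{n+1}\binom{n+1}{l}\int x^l(1-x)^{n-1-l}\rho(dx)\quad(l<n).\tag{1}$$

Our first result is a discrete counterpart of Lamperti's classification [6].

**Theorem 1.** *Formula (1) defines a bijection from the pairs $(b,\rho)$ onto the set of all discrete self-similar chains.*

For the chains of [8], $s=\sigma^2$, $\beta(u)=\phi(u+1)$, and $\mu$ is the image of $\Pi$ under $y\mapsto e^{-y}$. They are exactly the chains with
$$b\ge s+\int(x-1-\log x)\,\mu(dx).$$
A simple example outside that family is $\rho=\delta_0$. This chain jumps from $n$ to $n+1$ at rate $b+\frac n{n+1}$, and to $0$ at rate $\frac1{n+1}$.

If $b=0$, the state $0$ is absorbing. **In all remaining statements, $b>0$.** The Laguerre chain then has a positive invariant law $\nu$, and we work in $\ell^2(\nu)$. With $W_j=\beta(0)\cdots\beta(j-1)$ and $W_0=1$, set
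$$P_k=\sum_{j=0}^k(-1)^j\binom kj\frac{j!}{W_j}\,p_j,\qquad V_k(n)=\sum_{i=0}^k(-1)^i\binom ki\binom{n+k-i}{k}\frac{\nu(n+k-i)}{\nu(n)} .$$
Up to normalization, these are the formulas of [8]. Let
$$R_kf=\langle f,V_k\rangle P_k,\qquad \kappa_k=\|R_k\|=\|P_k\|\,\|V_k\| .$$

**Theorem 2.** *For every $(b,\rho)$ and every $t>0$,*
$$K_t=\sum_{k\ge0}e^{-kt}R_k,\tag{2}$$
*with absolute convergence in trace norm. The series defines a holomorphic semigroup on $\operatorname{Re}t>0$. For $t>0$, the spectrum of $K_t$ is $\{0\}\cup\{e^{-kt}:k\ge0\}$, the Riesz projection at $e^{-kt}$ is $R_k$, and*
$$K_t(n,l)=\nu(l)\sum_{k}e^{-kt}P_k(n)V_k(l).$$
*Moreover, $\|K_tf-\nu(f)\|\le Ce^{-t}\|f-\nu(f)\|$ for all $t\ge0$.*

Here and below, $c,C>0$ and $q\in(0,1)$ depend only on $(b,\rho)$ and may change from line to line.

**Theorem 3.** *Let $\omega_k=(k+1)^{3/2}\beta(k)^{1/2}|\Delta^2\beta(k)|$. Then $\omega_k=o(k)$ and*
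$$c\,\omega_k-C\le\log\kappa_k\le C\omega_k+C\qquad(k\ge0).\tag{3}$$
*The following are equivalent:*

1. *$(\omega_k)$ is bounded.*
2. *$(P_k/\|P_k\|)$ is a Riesz basis.*
3. *$(K_t)$ is similar to a self-adjoint semigroup.*
4. *The expansion holds at $t=0$: $f=\sum_kR_kf$ in norm for every $f\in\ell^2(\nu)$.*

*If $s=0$, these conditions hold exactly when $\beta(n)=O(n^{1/3})$. If $s>0$, they hold exactly when $\sup_{y<1}(1-y)\mu([0,y])<\infty$.*

For example, take $\phi(u)=m+\sigma^2u+u^a$ with $0<a<1$. If $\sigma^2>0$, then $\log\kappa_k\asymp k^a$ as $k\to\infty$. If $\sigma^2=0$, the eigenfunctions form a Riesz basis for $a\le1/3$, whereas $\log\kappa_k\asymp k^{(3a-1)/2}$ for $a>1/3$. Theorem 3 also shows that every semigroup covered by [8, Theorems 2.12 and 2.14] is similar to a self-adjoint one.

Write $\operatorname{Ent}f=\nu(f\log f)-\nu(f)\log\nu(f)$ for integrable $f\ge0$.

**Corollary 4.** *If $s>0$, there is a deterministic $t_0$ such that, for all $t\ge0$,*
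$$\|K_{t_0+t}\|_{\ell^2(\nu)\to\ell^{2e^t}(\nu)}\le1,\qquad \operatorname{Ent}(K_{t_0+t}f)\le e^{-t}\operatorname{Ent}f .$$
*If $s=0$, no $K_t$ is bounded from $\ell^2(\nu)$ to $\ell^p(\nu)$ for any $p>2$.*

Our constants, including $t_0$, are not explicit, unlike those of [8]. We do not treat general $\Phi$-entropies.

The proofs work directly on the lattice. The moment argument for Theorem 1 resembles Pitman's classification of coalescents [11]. For the upper bounds we estimate the antisymmetric part of $L$ and average over imaginary time, in the spirit of Sz.-Nagy's similarity theorem. The lower bound uses exponential weights of Combes–Thomas type and a positive commutator, a discrete form of Hörmander's bracket condition.

## 2. Proof of Theorem 1

We use three classical facts.

* For any chain, the derivatives $G(n,l)$ of $Q_t(n,l)$ at $t=0$ exist. They are finite and nonnegative for $l\ne n$, and may be $-\infty$ for $l=n$ [1, §1.2].
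* If $G$ is finite, has zero row sums and is non-explosive, it determines the chain [1, §2.2].
* A real sequence $a$ is the moment sequence of a finite positive measure on $[0,1]$ if and only if $(-\Delta)^ja\ge0$ for all $j\ge0$. The measure is unique. This is Hausdorff's theorem [4, §VII.3].

Since $D_\alpha p_k=\alpha^kp_k$, Newton's formula gives $D_\alpha f=\sum_k\alpha^k\Delta^kf(0)\,p_k$.

**Necessity.** Let $Q$ be discrete self-similar. For $z\in[0,1]$ put $f_z(n)=(1-z)^n$, so that $f_z=D_z\mathbf 1_{\{0\}}$. Then $Q_tf_z=D_zQ_{zt}\mathbf 1_{\{0\}}$, which reads
$$\sum_lQ_t(n,l)(1-z)^l=\sum_{k\le n}\binom nkz^kh_k(zt),\qquad h_k(t)=\sum_{j\le k}(-1)^{k-j}\binom kjQ_t(j,0).\tag{4}$$
The case $n=0$ shows that $h_0$ is smooth on $(0,\infty)$. Differentiating it at $z=1$ gives $h_0'(t)=-Q_t(0,1)/t$, which tends to $-G(0,1)$ as $t\downarrow0$. So $G(0,0)$ is finite, and hence so is every $h_k'(0)$. By (4),
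$$\lim_{t\downarrow0}\sum_{l\neq n}\frac{Q_t(n,l)}{t}\,\big(f_z(l)-f_z(n)\big)=\sum_{k\le n}\binom nkz^{k+1}h_k'(0).\tag{5}$$

Take $z=1/2$. The terms with $l<n$ converge, and $f_z(l)-f_z(n)\le-2^{-n-1}$ for $l>n$. Hence $\sum_{l>n}Q_t(n,l)/t$ stays bounded, and $G(n,n)$ is finite.

By dominated convergence, the left side of (5) equals $\sum_lG(n,l)(1-z)^l$ for $0<z\le1$. The right side is a polynomial of degree at most $n+1$, so $G(n,l)=0$ for $l>n+1$. Comparing powers of $z$ gives real numbers $\beta_k$ with
$$Gp_0=0,\qquad Gp_{k+1}=\beta_kp_k .\tag{6}$$

Put $\psi(0)=0$ and $\psi(k)=k\beta_{k-1}$. Then (6) says that $Gp_k(n)=\frac{\psi(k)}{n+1}\binom{n+1}k$. By binomial inversion this is equivalent to
$$G(n,l)=\frac1{n+1}\binom{n+1}l(-\Delta)^{n+1-l}\psi(l),\qquad 0\le l\le n+1.\tag{7}$$
Nonnegativity for $l<n$ means that $(-\Delta)^j\psi\ge0$ for all $j\ge2$. So $\Delta^2\psi(l)=\int x^l\rho(dx)$ for a unique $\rho$. With $b=\psi(1)=G(0,1)\ge0$, summing twice gives
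$$\psi(k)=bk+sk(k-1)+\int\big(x^k-1+k(1-x)\big)\,\mu(dx).$$
For $k\ge1$ the integrand equals $k\int_x^1(1-y^{k-1})\,dy$. Thus $\beta_k=\beta(k)$, and (7) is (1).

**Sufficiency.** Given $(b,\rho)$, the same computation shows that the matrix (1) satisfies (6) with $\beta_k=\beta(k)$. Since $\beta(n)\le C(n+1)$, the minimal process can be coupled to stay below a linear pure birth process. The latter has negative binomial marginals. So the process does not explode, and each $Q_t(n,\cdot)$ has an exponential moment.

Dynkin's formula now gives $Q_t=e^{tG}$ on polynomials. By (6), $GD_\alpha=\alpha D_\alpha G$ on polynomials. Therefore corresponding rows of $Q_tD_\alpha$ and $D_\alpha Q_{\alpha t}$ have the same moments. They have exponential moments, so they coincide. ∎

## 3. Structure of the generator

### 3.1. Rates, invariant law and eigenfunctions

For $j\ge1$, let $T_j(n)=\sum_{l\le n-j}G(n,l)$, which vanishes if $j>n$. By (1) and the beta integral for binomial tails,
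$$T_j(n)-sn\mathbf 1_{\{j=1\}}=\frac1{n+1}\int\mathbb P\{\mathrm{Bin}(n+1,1-x)>j\}\,\mu(dx)=\binom nj\int_0^1(1-y)^jy^{n-j}\mu([0,y])\,dy.\tag{8}$$
The function $\beta$ is nondecreasing and concave, and $\Delta\beta(n)\downarrow s$. Hence
$$T_1(n)=n\Delta\beta(n-1)\le\beta(n),\qquad J_n:=T_2(n+2)=\binom{n+2}2|\Delta^2\beta(n)|=o(n).\tag{9}$$
The last estimate follows from $J_n\le T_1(n+2)-s(n+2)$.

For $j\ge2$, (8) shows that $(n+1)T_j(n)$ is nondecreasing in $n$, and that $T_j(n)/\binom nj$ is nonincreasing for $n\ge j$. Consequently
$$|T_j(n+1)-T_j(n)|\le\frac j{n+1}\,T_j(n+1)\qquad(j\ge2,\ n\ge0).\tag{10}$$

By (6), $Lp_j=\beta(j-1)p_{j-1}-jp_j$ for $j\ge1$. This gives $LP_k=-kP_k$. As in Section 2, the Laguerre chain does not explode, and $K_tP_k=e^{-kt}P_k$. The chain is irreducible, and $Lp_1=b-p_1$ gives positive recurrence by Foster's criterion.

Put $r_n=\sqrt{\nu(n+1)/\nu(n)}$ and $r=\sqrt{s/(1+s)}<1$. Balancing the stationary flow between $\{0,\dots,n\}$ and its complement gives
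$$\beta(n)=(n+1)\,r_n^2\,\big(1+\Delta\beta(n)+\xi_n\big),\qquad \xi_n=\sum_{j\ge2}\frac{T_j(n+j)}{n+1}\,r_{n+1}^2\cdots r_{n+j-1}^2 .\tag{11}$$
Since $\xi_n\ge0$,
$$\limsup r_n\le r,\qquad r_n\cdots r_{n+j-1}\le Cq^j.\tag{12}$$
Thus $\nu$ has an exponential moment, so polynomials are dense in $\ell^2(\nu)$. We also get $|V_k(n)|\le C2^k\binom{n+k}k$.

The identity $\nu(Lp_j)=0$ gives $\nu(p_j)=W_j/j!$. By the definition of $V_k$,
$$\langle p_j,V_k\rangle=(-1)^k\sum_n\binom{n+k}k\nu(n+k)\,\Delta^kp_j(n)=(-1)^k\binom jk\frac{W_j}{j!}.$$
Binomial inversion yields $\langle P_j,V_k\rangle=\mathbf 1_{\{j=k\}}$.

If $\mu=0$, the Laguerre chain is a reversible birth–death chain. Then the $P_k$ are orthogonal, $\kappa_k=1$ and $\omega_k=0$, so Theorems 2 and 3 are immediate. **Until the proof of Corollary 4 we assume $\mu\ne0$**, so that $J_n>0$.

Call a positive sequence $a$ *tame* if $|\log(a_{n+1}/a_n)|\le C/(n+1)$. For such a sequence, $a_m\le C(1+|m-n|)^Ca_n$, and $a_n\asymp a_k$ when $n\asymp k$. Put
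$$\ell_n=\sqrt{(n+1)\beta(n)}.$$
By concavity and (10), the sequences $\beta$, $J$, $\omega$ and $\ell$ are tame. By (9), $\omega_n=o(\ell_n)$. Also $\ell_n=O(n)$, so $\omega_n=o(n)$.

**Lemma 5.** *We have $r_n^2\sim\beta(n)/((1+s)n)$. In particular, $r_n\to r$ and $\omega_n\asymp r_nJ_n$. The sequence $(r_n)$ is tame, and $r_{n+1}/r_n=1+o(1/n)$ if $s>0$.*

*Proof.* We have $T_j(n+j)\le J_{n+j-2}\le Cj^CJ_n$. So (12) gives $\xi_n\le CJ_n/(n+1)\to0$, and (11) gives the asymptotics of $r_n$. In particular,
$$\vartheta_n=\sup_{m\ge n}|\log(r_{m+1}/r_m)|<\infty .$$
Compare $\xi_{n+1}$ with $\xi_n$ term by term. Use (10) for the factor $T_j$, and $|x-y|\le\max(x,y)|\log(x/y)|$ for the product of ratios. This gives
$$|\xi_{n+1}-\xi_n|\le\frac{CJ_n}{n+1}\Big(\frac1{n+1}+\vartheta_n\Big).$$
Also $\Delta^2\beta(n)=o(1/n)$. Taking logarithmic differences in (11), and then suprema, we obtain
$$2\vartheta_n\le\sup_{m\ge n}\Big|\Delta\log\frac{\beta(m)}{m+1}\Big|+o(1/n)+o(1)\,\vartheta_n .$$
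The supremum is $O(1/n)$. If $s>0$ it is $o(1/n)$, because $n\Delta\beta(n)/\beta(n)\to1$. Absorbing the last term finishes the proof. ∎

### 3.2. Matrix estimates

The map $f\mapsto\sqrt\nu f$ identifies $\ell^2(\nu)$ with unweighted $\ell^2(\mathbb Z_+)$. It carries $L$ to the matrix
$$A(n,l)=\sqrt{\nu(n)/\nu(l)}\,L(n,l).$$
Put $B=A-A^{\mathsf T}$, and let $N$ be multiplication by $n$.

Extend vectors and matrices by zero to $\mathbb Z$, extend tame sequences evenly, and write $\bar n=1+|n|$. For a matrix $X$, put $X_j(n)=X(n,n+j)$ and define $X'$ by $X'_j(n)=X_j(n+1)-X_j(n)$. For tame $a$, write
$$X=\mathcal O(a)\qquad\text{if}\qquad |X_j(n)|\le Ca_nq^{|j|}.$$
Powers of $|j|$, and shifts of $n$ by $O(|j|)$, can be absorbed by increasing $q$. In particular, this property is preserved by transposition. By Cauchy–Schwarz it implies
$$|\langle Xu,u\rangle|\le C\sum_na_n|u(n)|^2,\qquad \|Xu\|^2\le C\sum_na_n^2|u(n)|^2.\tag{13}$$
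We apply these matrices only to rapidly decreasing vectors, so the sums involved converge absolutely.

**Lemma 6.**

* **(a)** *$B=\mathcal O(\omega)$ and $B'=\mathcal O(\omega/\bar n)$.*
* **(b)** *$B_j\le0$ for $j\ge2$, and $\zeta_n:=\sum_{j\ge1}jB_j(n)\ge c\,\omega_n$ for large $n$.*
* **(c)** *$A+N=\mathcal O(\ell)$. As $n\to\infty$, $(A+N)_j(n)/\ell_n$ tends to $-2\sqrt s$ if $j=0$, to $\sqrt{1+s}$ if $|j|=1$, and to $0$ otherwise.*
* **(d)** *$A'=\mathcal O(1)$. As $n\to\infty$, $A'_j(n)$ tends to $-(1+2s)$ if $j=0$, to $\sqrt{s(1+s)}$ if $|j|=1$, and to $0$ otherwise.*

*Proof.* For $n\ge0$ and $j\ge2$, the definitions and (11) give
$$A_0(n)=-n-\beta(n)-T_1(n),\qquad A_1(n)=\beta(n)/r_n,\qquad A_j(n)=0,$$
$$B_1(n)=r_n\big(T_2(n+1)+(n+1)\xi_n\big),\qquad B_j(n)=-r_n\cdots r_{n+j-1}\,(T_j-T_{j+1})(n+j).$$

(a) By (12), both $|B_j(n)|$ and the $j$th term of $r_n(n+1)\xi_n$ are at most $Cq^jr_nJ_n$. By (10) and the tameness of $(r_n)$, their increments in $n$ are at most $Cq^jr_nJ_n/(n+1)$. The term $r_nT_2(n+1)$ is treated in the same way. The increments at $n=-1$ are covered by the size bound. Antisymmetry handles negative $j$.

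(b) Put $\lambda_j=T_j(n)/T_2(n)$. The numbers $\lambda_j-\lambda_{j+1}$, $j\ge2$, are nonnegative and sum to $1$. By (10), Lemma 5 and geometric domination,
$$\frac{\zeta_n}{r_nJ_n}=1+\sum_{j\ge2}r^{2j-2}\lambda_j-\sum_{j\ge2}jr^{j-1}(\lambda_j-\lambda_{j+1})+o(1)=\sum_{j\ge2}(\lambda_j-\lambda_{j+1})\Big(\sum_{i=0}^{j-1}r^{2i}-jr^{j-1}\Big)+o(1).$$
The last bracket equals $\frac12\sum_{i=0}^{j-1}(r^i-r^{j-1-i})^2$, which is at least $(1-r)^2$.

(c), (d) We have $A(n+j,n)=A_j(n)-B_j(n)$ and $\omega_n=o(\ell_n)$. By (a), it therefore suffices to treat $A_0$ and $A_1$. Part (c) follows from (9) and Lemma 5.

For (d), note that $\Delta T_1(n)=\Delta\beta(n)+n\Delta^2\beta(n-1)\to s$, which handles $A_0$. If $s=0$, then $A_1$ is tame and $o(n)$, so its increments tend to $0$. If $s>0$, they tend to $s/r=\sqrt{s(1+s)}$ by Lemma 5. ∎

Let $A^{[\tau]}=e^{\tau N}Ae^{-\tau N}=A+Z$, so that $Z_j=(e^{-\tau j}-1)A_j$. Uniformly for small $|\tau|$,
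$$Z=\tau\,\mathcal O(\ell),\qquad Z'=\tau\,\mathcal O(1).\tag{14}$$
By (c) and (d),
$$-A(n,n)-\tfrac12\sum_{l\ne n}\big(A(n,l)+A(l,n)\big)\sim\big(1+2s-2\sqrt{s(1+s)}\big)\,n,$$
and the constant on the right is positive. Combine this with $2|u(n)u(l)|\le|u(n)|^2+|u(l)|^2$, (13) and (14). We find $\tau_0>0$ such that, for $|\tau|\le\tau_0$ and $u$ supported on $\mathbb Z_+$,
$$c\langle Nu,u\rangle-C\|u\|^2\le-\operatorname{Re}\langle A^{[\tau]}u,u\rangle\le C\langle(N+1)u,u\rangle.\tag{15}$$
We decrease $\tau_0$ so that $re^{\tau_0}<1$.

## 4. Proof of Theorem 2

**Lemma 7.** *Let $X$ be a diagonalizable operator with integer eigenvalues on a finite-dimensional complex Hilbert space. Suppose that $\varepsilon,a\ge0$ and*
$$|\operatorname{Im}\langle Xu,u\rangle|\le-\varepsilon\operatorname{Re}\langle Xu,u\rangle+a\|u\|^2\qquad\text{for all }u.$$
*Then $\|e^{(\pi\varepsilon+i\theta)X}\|\le e^{\pi a}$ for $|\theta|\le\pi$. The spectral projection at $-k$ has norm at most $e^{\pi(\varepsilon k+a)}$.*

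*Proof.* For $z=\pi\varepsilon+i\theta$ we have $\operatorname{Re}\langle zXu,u\rangle\le\pi a\|u\|^2$. Gronwall's lemma gives the first bound. Since the eigenvalues are integers, the projection equals $\frac1{2\pi}\int_{-\pi}^\pi e^{kz}e^{zX}\,d\theta$. ∎

Let $\mathcal P_m$ be the space of vectors $\sqrt\nu f$, where $f$ is a complex polynomial of degree at most $m$. It is invariant under $A$. By Lemma 6(a),
$$|\operatorname{Im}\langle Au,u\rangle|=\tfrac12|\langle Bu,u\rangle|\le C\sum_n\omega_n|u(n)|^2.\tag{16}$$
Since $\omega_n=o(n)$, (15) shows that Lemma 7 applies on $\mathcal P_m$ for every $\varepsilon>0$, with a constant $a=a_\varepsilon$ independent of $m$. By density, $\kappa_k\le e^{\pi(\varepsilon k+a_\varepsilon)}$. Thus
$$\kappa_k=e^{o(k)}.\tag{17}$$

The trace norm of $R_k$ is $\kappa_k$. So the series (2) converges absolutely in trace norm, locally uniformly on $\operatorname{Re}t>0$. It is a semigroup by biorthogonality. For $t>0$ it agrees with $K_t$ on polynomials, hence everywhere. Applying it to $\mathbf 1_{\{l\}}$ gives the formula for $K_t(n,l)$.

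For $\lambda\notin\{0\}\cup\{e^{-kt}:k\ge0\}$, direct multiplication gives
$$(\lambda-K_t)^{-1}=\frac1\lambda\Big(I+\sum_k\frac{e^{-kt}}{\lambda-e^{-kt}}R_k\Big).$$
This identifies the spectrum and the Riesz projections.

Finally, $R_0f=\nu(f)$, and for $t\ge1$,
$$\|K_t-R_0\|\le e^{-t}\sum_{k\ge1}e^{1-k}\kappa_k .$$
For $t\le1$ we use that $K_t$ is a contraction. ∎

## 5. The upper bound in (3)

Let $g_k$ and $v_k$ be the unit vectors obtained by normalizing $\sqrt\nu P_k$ and $\sqrt\nu V_k$. They are real, $\langle g_k,v_k\rangle=1/\kappa_k$, and $Ag_k=-kg_k$. Also $A^{\mathsf T}v_k=-kv_k$, because $(A^{\mathsf T}+k)v_k$ is orthogonal to every $g_j$.

**Lemma 8.** *There is an integer $M\ge2$ with the following property. If $w\in\{g_k,v_k\}$, $|\tau|\le\tau_0/2$ and $u=e^{\tau N}w/\|e^{\tau N}w\|$, then*
$$|u(n)|\le Ce^{-c(k+n)}\qquad\text{whenever }0\le n\le k/M\text{ or }n\ge Mk .$$

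*Proof.* For $|\tau|\le\tau_0$, the vector $u$ decreases exponentially. It is an eigenvector of $A^{[\tau]}$ or of $(A^{[-\tau]})^{\mathsf T}$, with eigenvalue $-k$. By (15),
$$ck-1\le\langle Nu,u\rangle=\frac d{d\tau}\log\|e^{\tau N}w\|\le C(k+1).$$
Now let $|\tau|\le\delta:=\tau_0/2$. Integrating gives $\|e^{\delta N}u\|\le e^{C\delta(k+1)}$ and $\|e^{-\delta N}u\|\le e^{\delta(1-ck)}$. The claim follows for $M$ large. ∎

Lemma 8 has two consequences for unit vectors $u\in\ell^2(\mathbb Z_+)$:
$$\begin{aligned}u\in\mathcal P_m&\ \Longrightarrow\ |u(n)|\le Ce^{-cn}&&\text{for }n\ge Mm,\\ u\perp\mathcal P_m&\ \Longrightarrow\ |u(n)|\le Ce^{-c(m+n)}&&\text{for }n\le m/M.\end{aligned}\tag{18}$$
For the first, apply Lemma 8 and (17) to $u=\sum_{j\le m}\kappa_j\langle u,v_j\rangle g_j$. For the second, apply them to the adjoint expansion
$$K_t^*u=\sum_{j>m}e^{-jt}\kappa_j\langle u,g_j\rangle v_j$$
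and let $t\downarrow0$.

Take $k$ large. Put $m_1=\lfloor k/M^2\rfloor$ and $m_2=M^2k$, and let $E$ be the orthogonal projection onto $H=\mathcal P_{m_2}\ominus\mathcal P_{m_1}$.

The operator $X=EA|_H$ has the eigenbasis $Eg_j$, $m_1<j\le m_2$, with eigenvalues $-j$. Since $v_k\perp\mathcal P_{m_1}$, its spectral projection at $-k$ is $u\mapsto\kappa_k\langle u,Ev_k\rangle Eg_k$. By (16), (18) and the tameness of $\omega$,
$$|\operatorname{Im}\langle Xu,u\rangle|\le C(1+\omega_k)\|u\|^2\qquad(u\in H).$$
Lemma 7 with $\varepsilon=0$ gives
$$\kappa_k\|Eg_k\|\,\|Ev_k\|\le e^{C(1+\omega_k)}.$$

It remains to show that both norms tend to $1$. The vector $g_k-Eg_k$ is the projection of $g_k$ onto $\mathcal P_{m_1}$. For a unit vector $u\in\mathcal P_{m_1}$, split the sum $\langle g_k,u\rangle$ at $n=k/M$. Lemma 8 controls the lower part and (18) the upper part. So $\langle g_k,u\rangle\to0$, uniformly in $u$.

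Likewise, $v_k-Ev_k$ is the projection of $v_k$ onto $\mathcal P_{m_2}^\perp$. Splitting at $n=Mk$ shows that it tends to $0$. ∎

## 6. The lower bound in (3)

The idea is that, when $\omega_k$ is large, the mean position of $g_k$ lies below $k$ and that of $v_k$ lies above $k$, each at a distance of order $\ell_k$. This separation survives exponential weights of slope $o(\omega_k/\ell_k)$, which forces the overlap $1/\kappa_k$ to be exponentially small.

Suppose the lower bound fails. Since $\kappa_k\ge1$, there is a sequence of indices $k$ along which
$$\omega_k\to\infty,\qquad \log\kappa_k=o(\omega_k).$$
All limits in $k$ below are along this sequence. Put
$$F(\tau)=\log\big(\|e^{\tau N}g_k\|\,\|e^{-\tau N}v_k\|\big).$$
Then $F(0)=0$, and $F\ge-\log\kappa_k$ by Cauchy–Schwarz.

Choose $\varepsilon_k\to0$ with $\log\kappa_k=o(\varepsilon_k\omega_k)$. The mean value theorem on $[0,\varepsilon_k\omega_k/\ell_k]$ gives $\tau=\tau_k\to0$ such that
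$$\tau\ell_k=o(\omega_k),\qquad \langle Nu^+,u^+\rangle-\langle Nu^-,u^-\rangle=F'(\tau)\ge-o(\ell_k).\tag{19}$$
Here $u^+$ and $u^-$ are the normalizations of $e^{\tau N}g_k$ and $e^{-\tau N}v_k$.

Put $A^+=A^{[\tau]}$ and $A^-=(A^+)^{\mathsf T}$. Fix a sign $\eta=\pm1$ and write $u=u^\eta$, so that $(A^\eta+k)u=0$. Let $Sw(n)=w(n+1)$ be the shift on $\mathbb Z$.

If $a$ is tame and $w$ is a fixed linear combination of $u$, $Su$ and $S^{-1}u$, then Lemma 8 gives
$$c\,a_k\big(\|w\|^2-o(1)\big)\le\sum_na_nw(n)^2\le Ca_k.\tag{20}$$
For the same reason, a coefficient that is $o(a_n)$ contributes $o(a_k)$ to such a sum. We use these facts and (13) throughout.

**Step 1: $\|Bu\|=o(\omega_k)$.** The entries of a commutator are
$$[X,Y]_m(n)=\sum_{i+j=m}\Big\{X_i(n)\big(Y_j(n+i)-Y_j(n)\big)-Y_j(n)\big(X_i(n+j)-X_i(n)\big)\Big\}.\tag{21}$$
The main diagonals enter only through their increments. So Lemma 6 and (14) give
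$$[A,B]=\mathcal O(\omega),\qquad [A^-,A^+]=[A,B]+\tau\,\mathcal O(\ell).$$
Hence, for $w$ as in (20),
$$\|(A^\eta+k)w\|^2-\|(A^{-\eta}+k)w\|^2=\eta\langle[A^-,A^+]w,w\rangle=\eta\langle[A,B]w,w\rangle+o(\omega_k).\tag{22}$$
Taking $w=u$ gives $\|(A^+-A^-)u\|^2=O(\omega_k)$. Since $A^+-A^-=B+\tau\mathcal O(\ell)$, we get
$$\|Bu\|\le C\sqrt{\omega_k}+C\tau\ell_k=o(\omega_k).$$

**Step 2: the vector $y=Su-S^{-1}u$ tends to $0$.** For $j\ge1$, put
$$e_j(n)=B_j(n)+B_{-j}(n)=B_j(n)-B_j(n-j).$$
By Lemma 6(a), $|e_j(n)|\le Cq^j\omega_n/\bar n$. Telescoping $u(n+j)-u(n-j)$ gives
$$Bu(n)=\sum_{j\ge1}B_j(n)\sum_{i=0}^{j-1}y(n+j-1-2i)+\sum_{j\ge1}e_j(n)u(n-j).$$
Multiply by $y(n)$ and sum over $n$. For $j\ge2$ we have $B_j\le0$, so
$$B_j(n)y(n)y(n+m)\ge\tfrac12B_j(n)\big(y(n)^2+y(n+m)^2\big).$$
Shift the summation index in the terms containing $y(n+m)^2$. The resulting errors, and the terms containing $e_j$, have bounded total because $\omega_n/\bar n$ is bounded. Thus
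$$\langle Bu,y\rangle\ge\sum_n\zeta_ny(n)^2-C\ge c\sum_n\omega_ny(n)^2-C.$$
Step 1 and (20) now give $\|y\|\to0$.

**Step 3: the vector $h=u+\eta Su$ tends to $0$.** We have $(A^\eta+k)h=\eta[A^\eta,S]u$. This is bounded, because $(A^\eta)'=\mathcal O(1)$. By (22),
$$\eta\langle[A,B]h,h\rangle\le o(\omega_k).\tag{23}$$

Next, $Sh-\eta h=\eta Sy$, so $\|S^mh-\eta^mh\|\le|m|\,\|y\|$. We may therefore replace $h(n+m)$ by $\eta^mh(n)$ in $\langle[A,B]h,h\rangle$, at a cost of $O(\omega_k\|y\|)$. By (21),
$$\langle[A,B]h,h\rangle=I_1-I_2+o(\omega_k),$$
where
$$I_1=\sum_{i,j,n}\eta^{i+j}A_i(n)\big(B_j(n+i)-B_j(n)\big)h(n)^2,\qquad I_2=\sum_{i,j,n}\eta^{i+j}B_j(n)\big(A_i(n+j)-A_i(n)\big)h(n)^2 .$$

To estimate $I_1$, put
$$\chi(n)=\sum_j\eta^jB_j(n)=\sum_{j\ge1}\eta^je_j(n)=O(\omega_n/\bar n).$$
Summation by parts gives
$$I_1=\sum_{i,n}\eta^i\chi(n+i)\big[A_i(n)h(n)^2-A_i(n+i)h(n+i)^2\big].$$
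The bracket has absolute value at most $Cq^{|i|}\big(\bar n\,|h(n+i)^2-h(n)^2|+h(n+i)^2\big)$. Factor the difference of squares as $(S^ih-\eta^ih)(S^ih+\eta^ih)$ and apply Cauchy–Schwarz. This gives
$$|I_1|\le C\omega_k\|y\|+C=o(\omega_k).$$

To estimate $I_2$, use Lemma 6(d). The sum $\sum_i\eta^i(A_i(n+j)-A_i(n))$ is bounded by $C|j|$. As $n\to\infty$ it tends to $-j\gamma_\eta$, where
$$\gamma_\eta=1+2s-2\eta\sqrt{s(1+s)}>0.$$
Using $B_{-j}=e_j-B_j$, and then $B_j\le0$ for $j\ge2$, we get
$$-\eta I_2=2\gamma_\eta\sum_nh(n)^2\sum_{j\ge1}j\eta^{j+1}B_j(n)+o(\omega_k)\ge2\gamma_\eta\sum_n\zeta_nh(n)^2-o(\omega_k).$$
Together with (23) and Lemma 6(b), this yields $\sum_n\omega_nh(n)^2=o(\omega_k)$. By (20), $\|h\|\to0$.

**Step 4: the contradiction.** The eigenvalue equation and (14) give
$$\langle Nu,u\rangle=k+\langle(A+N)u,u\rangle+o(\ell_k).$$
By Step 3, $S^{\pm1}u=-\eta u+o(1)$ in norm. So Lemma 6(c) gives
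$$\langle Nu^\eta,u^\eta\rangle=k-2\big(\sqrt s+\eta\sqrt{1+s}\big)\sum_n\ell_nu^\eta(n)^2+o(\ell_k).$$
By (20), for large $k$,
$$\langle Nu^+,u^+\rangle\le k-c\ell_k,\qquad \langle Nu^-,u^-\rangle\ge k+c\ell_k .$$
This contradicts (19), and (3) is proved. ∎

## 7. The endpoint $t=0$ and hypercontractivity

**End of the proof of Theorem 3.** Suppose that $\omega$ is bounded. By (16) and Lemma 7 with $\varepsilon=0$, the operators $e^{\pm i\theta L}$, $|\theta|\le\pi$, are uniformly bounded on polynomials. Hence, for polynomials $f$,
$$\|f\|^2\asymp\frac1{2\pi}\int_{-\pi}^\pi\|e^{i\theta L}f\|^2\,d\theta=\sum_k\|R_kf\|^2 .$$
Since polynomials are dense, condition 2 follows. Condition 2 clearly implies conditions 3 and 4.

Condition 3 makes the Riesz projections $R_k$ simultaneously similar to orthogonal projections, so $\sup_k\kappa_k<\infty$. Condition 4 gives the same conclusion by the uniform boundedness principle. In either case, (3) gives condition 1.

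Let $s=0$. By (9), $\omega_n\le C\beta(n)^{3/2}(n+1)^{-1/2}$, which is bounded if $\beta(n)=O(n^{1/3})$. Conversely, if $\omega$ is bounded, then
$$\Delta\beta(n)=\sum_{m\ge n}|\Delta^2\beta(m)|\le C\big((n+1)\beta(n)\big)^{-1/2}.$$
Thus $\Delta(\beta^{3/2})(n)\le C(n+1)^{-1/2}$, and $\beta(n)=O(n^{1/3})$.

Let $s>0$. Then $\omega_n\asymp J_n$. The two formulas in (8) give, for $n\ge1$,
$$\frac cn\,\mu([0,1-1/n])\le J_n\le\frac12\sup_{y<1}(1-y)\mu([0,y]).$$
This proves the last criterion. ∎

**Proof of Corollary 4.** Let $s>0$. Then $j!/W_j\le C^j$. Vandermonde's identity and Section 3.1 give
$$|P_k(n)|+|V_k(n)|\le C^k\binom{n+k}k\qquad(k\ge1).$$
Recall that $\sum_kx^k\binom{n+k}k=(1-x)^{-n-1}$. For small $x$ this function of $n$ lies in $\ell^2(\nu)$. Hence $\|P_k\|+\|V_k\|\le C^k$ for $k\ge1$.

Take $f\ge0$ with $\|f\|=1$. Put $a=\nu(f)$, $d=\|f-a\|=\sqrt{1-a^2}$ and $h=K_tf-a$. By (2), there is $C_1$ such that, when $x:=2C_1e^{-t}\le1$,
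$$|h(n)|\le d\sum_{k\ge1}(x/2)^k\binom{n+k}k\le d\,\big(e^{x(n+1)}-1\big).$$
For $p\ge2$, Taylor's formula gives
$$(a+h)^p\le a^p+pa^{p-1}h+p^2h^2(1+|h|)^{p-2}.$$
Since $\nu(h)=0$,
$$\nu\big((K_tf)^p\big)\le a^2+d^2(px)^2\sum_n\nu(n)(n+1)^2e^{px(n+1)}.$$
This is at most $1$ when $px$ is below a fixed constant. At time $t_0+t$, with $p=2e^t$, we have $px=4C_1e^{-t_0}$. So hypercontractivity holds for $t_0$ large. Exchanging $P_k$ and $V_k$ proves it also for the adjoint Markov semigroup.

Entropy decay follows by the duality argument given in [12]. Write $K=K_{t_0+t}$ and $p=2e^t$. Let $f$ be bounded above and away from zero, with $\nu(f)=1$, and put $\varphi=\log Kf$. By Jensen's inequality and hypercontractivity,
$$\nu\big(e^{(p/2)K^*\varphi}\big)\le\nu\big((K^*e^{\varphi/2})^p\big)\le1 .$$
The variational formula for entropy then gives
$$\tfrac p2\operatorname{Ent}(Kf)=\nu\big(f\cdot\tfrac p2K^*\varphi\big)\le\operatorname{Ent}f .$$
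Truncation and Fatou's lemma extend this to general $f$.

Finally, let $s=0$. By (12), $\nu(n)^{1/n}\to0$. Also $K_t(n,n)\ge e^{tL(n,n)}\ge e^{-Ct(n+1)}$. Hence, for $p>2$,
$$\frac{\|K_t\mathbf 1_{\{n\}}\|_{\ell^p(\nu)}}{\|\mathbf 1_{\{n\}}\|_{\ell^2(\nu)}}\ge e^{-Ct(n+1)}\nu(n)^{1/p-1/2}\longrightarrow\infty .\qquad∎$$
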